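# Shape of the nexus in chiral superfluids: square, tetrahedron and noncoplanar spin texture

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nexus in ³He-A is a hedgehog of the orbital vector $\hat{\bf l}$ on which four half-quantum vortices end. Its shape has been described only in limiting cases, with the spin axis $\hat{\bf d}$ confined to a plane. We minimize over all vortex directions and all spin textures. Let $\gamma=\rho_{sp}/\rho_s$. The vortices form a square for $1/3\le\gamma<1$, and the square buckles below $\gamma=1/3$. At a value of $\gamma$ between $2/9$ and $0.3$ the ground state jumps off this branch, and for $\gamma\le2/9$ it is not coplanar. The regular tetrahedron, previously a limit at $\gamma\to0$, is the exact ground state on a whole interval of $\gamma$. Its spin texture has four different rotation axes.

---

A nexus is a monopole that joins several strings. The name comes from gauge theories [1]. Volovik [2] identified such an object in chiral superfluids, where the Dirac string of the $\hat{\bf l}$ hedgehog splits into four half-quantum vortices. Taking $\hat{\bf d}$ to lie in a plane, he found two independent diameters at $\rho_{sp}=\rho_s$, two perpendicular diameters slightly below this point, and a regular tetrahedron for $\rho_{sp}\ll\rho_s$. The same assumption is made in [3]. Half-quantum vortices have since been observed in ³He confined in aerogel [4]. Related work on the sphere treats spinless chiral superfluids [5] and tangent nematic order [6], where the order parameter has no direction in which to escape. In zero field nothing holds $\hat{\bf d}$ in a plane, and we show that releasing it changes the ground state.

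The order parameter is $\Delta\,\hat d_\alpha(\hat e^{(1)}_i+i\hat e^{(2)}_i)$. We keep the other assumptions of [2]: $\hat{\bf l}=\hat{\bf r}$, four straight radial vortices of length $R$ with equal circulation, and no spin-orbit coupling. The energy is then an integral over the unit sphere,

$$E=\frac R2\Big(\frac{\hbar}{2m}\Big)^2\int d\Omega\,\big(\rho_s{\bf v}^2+\rho_{sp}|\nabla\hat{\bf d}|^2\big).\tag{1}$$

Here ${\bf v}$ is the dimensionless superfluid velocity, and $\hat{\bf d}$ is any unit vector field that changes sign around each vortex. Let the vortices be at ${\bf x}_1,\dots,{\bf x}_4$, put $x_{ab}=|{\bf x}_a-{\bf x}_b|$, and define

$$A=x_{12}x_{34},\qquad B=x_{13}x_{24},\qquad C=x_{14}x_{23}.$$

We label the vortices so that $A\ge B,C$. With cores of small radii $\epsilon_a$ removed,

$$\int{\bf v}^2=\frac\pi2\sum_a\ln\frac1{\epsilon_a}-\pi\ln ABC+{\rm const},\qquad
\min\int|\nabla\hat{\bf d}|^2=\frac\pi2\sum_a\ln\frac1{\epsilon_a}+\pi\ln\frac{ABC}{D^2},\tag{2}$$

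up to terms vanishing with the $\epsilon_a$. The first formula is the Coulomb energy on a sphere [6]. The second defines $D$, as in the theory of renormalized energies [7]. The limit exists because $\hat{\bf d}$ turns by at least $\pi$ on each small circle around a vortex. The subtracted energy therefore grows as the cores shrink, and it is bounded by its coplanar value. The same monotonicity allows cores that are only asymptotically round. The part of (1) that depends on the shape is proportional to

$$\mathcal E=-(1-\gamma)\ln\frac{ABC}{16}-2\gamma\ln\frac D4 .\tag{3}$$

**Theorem.** *Let $0<\gamma<1$. Uniqueness refers to the set of vortex directions, up to rotations and reflections.*

*(a) For $\gamma\ge1/3$ the unique ground state is a square on a great circle. The coplanar texture with alternating windings $\pm1/2$ is an absolute minimum.*

*(b) For $0.3\le\gamma<1/3$ the unique ground state is the buckled square*

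$$(\pm\sin\vartheta,\,0,\,\cos\vartheta),\quad(0,\,\pm\sin\vartheta,\,-\cos\vartheta),\qquad\sin^2\vartheta=\frac{2(1+\gamma)}{3-\gamma}.\tag{4}$$

*The coplanar texture is again an absolute minimum.*

*(c) For $\gamma\le2/9$ a regular tetrahedron with a noncoplanar texture has lower energy than every coplanar state. The branch (a), (b) remains a local minimum down to $\gamma=1/5$, and the ground state leaves it discontinuously.*

*(d) There is a number $\gamma_0$, with $0<\gamma_0<0.3$, such that the regular tetrahedron is the unique ground state for $\gamma<\gamma_0$ and is not a ground state for $\gamma>\gamma_0$.*

The proof starts by turning the four vortices into a triangle. Project stereographically from ${\bf x}_4$ onto a plane $z$, with

$$|z-z'|=\frac{X\,|{\bf x}-{\bf x}'|}{|{\bf x}-{\bf x}_4|\,|{\bf x}'-{\bf x}_4|},\qquad X=x_{14}x_{24}x_{34}.$$

The other three vortices go to points $w_1,w_2,w_3$. They form a possibly degenerate triangle with sides $A,B,C$, and we take $\sum w_j=0$. Let $\wp'^2=4\prod(\wp-w_j)$, and put $z=\wp(u)$ and $w=\wp(2u)$. The components of $\hat{\bf d}$ are then odd functions on the $u$-torus, as in [8]. The duplication formula

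$$w-w_1=\frac{[(z-w_1)^2-(w_1-w_2)(w_1-w_3)]^2}{4\prod_j(z-w_j)}$$

gives a map of degree four whose poles are the vortices. The cutoff $|w|<\Lambda$ corresponds to $\epsilon_4=X/4\Lambda$, $\epsilon_1=x_{14}^2AB/4\Lambda X$, and similarly for $\epsilon_2,\epsilon_3$. Thus $\prod\epsilon_a=(ABC)^2/(4\Lambda)^4$, and (2) becomes

$$\min\int|\nabla\hat{\bf d}|^2=2\pi\ln(4\Lambda/D)+o(1).\tag{5}$$

By conformal invariance, $D$ depends only on the triangle and scales as a length.

Enlarging the triangle therefore lowers (3). Its perimeter obeys

$$A+B+C\le\tfrac12\sum_{a<b}x_{ab}^2=8-\tfrac12\Big|\sum_a{\bf x}_a\Big|^2\le8 .$$

Equality means that opposite edges are equal and $\sum{\bf x}_a=0$. Every triangle of perimeter 8 is realized in this way, uniquely up to congruence, by the points $(p,q,r)$, $(p,-q,-r)$, $(-p,q,-r)$, $(-p,-q,r)$, where $p^2=1-A/4$, $q^2=1-B/4$, $r^2=1-C/4$. So it suffices to minimize over perimeter 8. We describe the shape by

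$$c=\frac{B+C}A\in[1,2],\qquad\sigma=\frac{|B-C|}A\le2-c .$$

A coplanar texture with windings $(\frac12,\frac12,-\frac12,-\frac12)$ has finite part $\pi\ln(BC/A)$ in (2). The other two pairings are no better. Hence $D\ge A$ always, and the best coplanar energy is

$$\mathcal E_{\rm cop}(c,\sigma)=(3-\gamma)\ln\frac{1+c}2-(1-\gamma)\ln(c^2-\sigma^2).\tag{6}$$

Its unique minimum, denoted $\mathcal E_*(\gamma)$, is at

$$\sigma=0,\qquad c=\max\Big\{1,\ \frac{2(1-\gamma)}{1+\gamma}\Big\}.$$

This is the square for $\gamma\ge1/3$, where $\mathcal E_*=0$, and the state (4) below $1/3$.

To exclude noncoplanar competitors we need upper bounds on $D$. Call a two-valued real function *twisted at $w_j$* if it changes sign around $w_j$ and nowhere else. Let $G$ be a large, asymptotically round domain in the $w$-plane. Suppose that a weight $V$ satisfies

$$Q(f)\equiv\int_G\big(|\nabla f|^2-Vf^2\big)\ge0\tag{7}$$

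for every $f$ twisted at any one of the three vertices. No condition is imposed on $\partial G$. Then every texture on the preimage of $G$ obeys

$$\int|\nabla\hat{\bf d}|^2\ge4\int_GV.\tag{8}$$

To see this, decompose each component of $\hat{\bf d}$ under the translations of $u$ by half-periods. The four parts are orthogonal for the pulled-back form $Q$. Three of them transform like $\sqrt{w-w_j}$ and satisfy (7). The fourth changes sign around all three vertices.

For the fourth part we use the nodal argument of [9]. By density it may be taken piecewise linear, with no zeros at mesh points other than the $w_j$. Its zero set is a graph of odd degree at the $w_j$ and even degree at all other interior points. A component that misses $\partial G$ contains an even number of the $w_j$. So some $w_j$ is joined to $\partial G$ by a nodal path. Reversing the sign of $|f|$ across this path gives a function twisted at $w_j$ alone, with the same $Q$. Summing over all parts and components, and using $|\hat{\bf d}|=1$, gives (8).

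Our first weights are the Hardy weights of Aharonov–Bohm theory [10]. Let $K$ be a connected compact set with connected complement. Let $e^{2(t+i\theta)}$ map its exterior conformally onto the exterior of the unit disc, fixing infinity, so that $\theta$ has period $\pi$. Take $V=|\nabla t|^2$ outside $K$, $V=0$ on $K$, and $G=K\cup\{t<T\}$. The exterior contributes

$$\iint(f_t^2+f_\theta^2-f^2)\,dt\,d\theta$$

to $Q$. If the twist point lies in $K$, then $f$ is antiperiodic in $\theta$ and (7) is Wirtinger's inequality. Whenever (7) holds for all three vertices and all large $T$, Eqs. (5) and (8) give $D\le4\,{\rm cap}\,K$, where cap is the logarithmic capacity. We shall obtain

$$D\le\tfrac12(A+B+C),\tag{9}$$

$$D\le4e^{-2/3}R_0,\tag{10}$$

$$D=A\quad\text{if}\quad c\le1.34,\ \ \sigma\le1/5,\tag{11}$$

where $R_0$ is the radius of the smallest disc containing the triangle.

For the segment $K=[w_1,w_2]$, centred on the real axis, $w=\frac A2\cosh2(t+i\theta)$. The third vertex has coordinates $(\tau,\theta_0)$ with $\cosh2\tau=c$ and $|\cos2\theta_0|=\sigma$. Add to the segment the arc $\theta=\theta_0$, $0\le t\le\tau$. In the variable $e^{2(t+i\theta)}$ this is a disc with a radial slit, whose capacity is $\cosh^2\tau$. Hence $D\le A\cosh^2\tau$, which is (9).

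For (10) and (11) we must show that (7) survives when the twist point lies outside $K$, at $(\tau,\theta_0)$ with $0<\tau<\pi/2$. Here $K$ is a disc or the segment. By density, $f$ may be taken smooth and zero near the twist point.

Put $\psi=\theta-\theta_0+\pi/2$, and consider $f$ on the curve $t=\tau$ for $\pi/2<\psi<3\pi/2$. Its $\pi$-periodic extension is the boundary value from inside and contains the even harmonics of $\psi$. Its antiperiodic extension is the boundary value from outside and contains the odd ones. Let $a_n$ be the coefficient of $\cos n\psi$ in the appropriate extension, with $a_0$ the mean. Minimizing $Q$ mode by mode and dropping nonnegative terms gives

$$\frac2\pi Q\ge\sum_{n\ge2}\omega_na_n^2-2a_0^2\tan\tau .\tag{12}$$

Write $\kappa_n=\sqrt{n^2-1}$. For odd $n$, $\omega_n=\kappa_n\tanh\kappa_n(T-\tau)$. The ratio $\omega_n/\kappa_n$ tends to 1 uniformly as $T\to\infty$. The numerical inequalities below are strict, so we may put $\omega_n=\kappa_n$. For even $n$,

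$$\omega_n=\kappa_n\frac{n+\kappa_n\tanh\kappa_n\tau}{\kappa_n+n\tanh\kappa_n\tau}\ge\kappa_n\quad\text{(disc)},\tag{13}$$

$$\frac1{\omega_n}=\frac{\cos^2n\theta_0\,\coth\kappa_n\tau+\sin^2n\theta_0\,\tanh\kappa_n\tau}{\kappa_n}\quad\text{(segment)}.\tag{14}$$

In (13) the mode continues harmonically into the disc. In (14) the identification $f(0,\theta)=f(0,-\theta)$ leaves the $\cos n\theta$ mode free at $t=0$ and forces the $\sin n\theta$ mode to vanish there. Their stiffnesses are $\kappa_n\tanh\kappa_n\tau$ and $\kappa_n\coth\kappa_n\tau$, and the Schwarz inequality combines them into (14).

The only negative term in (12) is controlled by the fact that the sum of the two extensions vanishes for $|\psi|<\pi/2$. Introduce

$$\Phi(\zeta)=\frac{1+\zeta-2\zeta^2-2/\zeta}{\sqrt{1+\zeta^2}}+\frac2\zeta-2\zeta=1+\sum_{n\ge2}g_n\zeta^n .$$

On $\zeta=e^{i\psi}$ the first term is real for $|\psi|<\pi/2$ and imaginary elsewhere, while the remainder equals $-4i\sin\psi$. So $g={\rm Re}\,\Phi$ is an integrable function supported in $|\psi|\le\pi/2$. Integrating it against the sum of the two extensions gives $2a_0=-\sum_{n\ge2} g_na_n$. By the Schwarz inequality, (7) holds if

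$$\tan\tau\,\sum_{n\ge2}g_n^2/\omega_n<2 .\tag{15}$$

With $p_k=4^{-k}\binom{2k}k$ and $k\ge1$, the coefficients are

$$g_{2k}=(-1)^k(p_k+2p_{k-1}),\qquad g_{2k+1}=(-1)^k(p_k+2p_{k+1}).$$

Thus $g_2,\dots,g_5=-\frac52,-\frac54,\frac{11}8,1$, and $|g_n|\le\frac{17}{16}$ for $n\ge6$.

The function $Y=\sum g_nn^{-1}\cos n\psi$ satisfies $Y'=-{\rm Im}\,\Phi=4\sin\psi$ on the support of $g$. Also $Y(0)=\int_0^1(\Phi-1)\,d\zeta/\zeta=\ln2-2$. So $Y=2+\ln2-4\cos\psi$ there, and

$$\sum_{n\ge2} g_n^2/n=\frac1\pi\int gY\,d\psi=4+2\ln2 .$$

Now replace $1/n$ by $1/\kappa_n$. Treat $n=3,4,5$ separately, and use $1/\kappa_n-1/n\le1/[2n(n^2-1)]$ for $n\ge6$, which sums to $1/120$. This gives

$$\sum_{n\ge3}g_n^2/\kappa_n<2.2613+0.0316+0.0156+0.0042+0.0095<2.323 .\tag{16}$$

For the disc take $\tau=1/3$. Then $\tan\tau<0.34626$ and $\omega_2>1.812$, so the left side of (15) is less than

$$0.34626\,(6.25/1.812+2.323)<1.999 .$$

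A twist point with $0<\tau<1/3$ is also allowed, since shrinking the disc only increases $V$. Choosing the radius $e^{-2/3}R_0$ proves (10).

For the segment, $c\le1.34$ implies $\tau<0.4015$. In (14) keep $n=2$ exact, and for even $n\ge4$ use $1/\omega_n\le\coth(\kappa_n\tau)/\kappa_n$. The resulting bound on the left side of (15) increases with both $\tau$ and $\sigma$, because $\tan\tau\coth\kappa\tau$ is increasing. It is therefore enough to evaluate it at $\tau=0.4015$, $\sigma=1/5$:

- The term $n=2$ is below $2.324$.
- The terms $n\ge3$, with $\coth$ replaced by 1, are bounded by (16).
- The correction from $\coth-1$ is below $0.046$ for $n=4$.
- For even $n\ge6$ this correction starts below $0.0034$ and is dominated by a geometric series of ratio $e^{-4\tau}<0.21$. Its sum is below $0.005$.

Since $\tan\tau<0.4246$, the left side of (15) is below $0.4246\times4.698<1.995$. The vertices $w_1,w_2$ lie in $K$, so (11) follows. At $\sigma=0$ this spectral problem is the Dirichlet–Neumann waveguide of Dittrich and Kříž [11], whose numerical threshold corresponds to $\tau\approx0.41$. We do not use that value.

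We can now prove (a) and (b). In the rectangle (11), $\mathcal E$ equals (6). The minimizer of (6) lies in this rectangle for $\gamma\ge1/5$, since it then has $c\le4/3$. It remains to show that $\mathcal E>\mathcal E_*$ outside the rectangle when $\gamma\ge0.3$.

By (9), $D\le4$. If $ABC<16$, this gives $\mathcal E>0\ge\mathcal E_*$. If $ABC\ge16$, it shows that $\mathcal E$ is nondecreasing in $\gamma$, so we need only consider $0.3\le\gamma\le1/3$.

For an obtuse or right triangle $2R_0=A$. For an acute one, that is for $c^2+\sigma^2>2$, $R_0$ is the circumradius. Then (10) gives $\mathcal E\ge L$, where

$$L(c,\sigma)=\mathcal E_{\rm cop}(c,\sigma)-2\gamma\Big(\ln2-\frac23\Big)+\gamma\ln\frac{4(c^2-1)(1-\sigma^2)}{(c^2-\sigma^2)^2}\tag{17}$$

and the last term is present only for acute triangles.

The function $L$ increases with $\sigma$. This is clear in the obtuse region. In the acute region it is equivalent to $\sigma^2+\gamma c^2\le1+\gamma$. That follows from $\sigma\le2-c$, because the convex function $(2-c)^2+\gamma c^2$ obeys this bound at $c=1$ and at $c=2$. Two cases remain.

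First let $c\le1.34$ and $\sigma>1/5$. At $\gamma=0.3$,

$$L(c,\tfrac15)=2.7\ln\tfrac{1+c}2-0.7\ln(c^2-0.04)-0.6\big(\ln2-\tfrac23\big).$$

Its minimum is at the positive root of $1.3c^2-1.4c-0.108=0$, and it exceeds $0.005$. Hence $\mathcal E>0$ for all $\gamma\ge0.3$.

Next let $c>1.34$. The function $L(c,0)$ increases up to $c=\sqrt2$. Beyond this point

$$\frac{dL}{dc}=\frac{(c-2)\,[(1-\gamma)c-(1+\gamma)]}{c(c^2-1)},$$

so its minimum on $[1.34,2]$ is at an endpoint. For $0.3\le\gamma\le1/3$,

$$L(2,0)>0.022,\qquad L(1.34,0)>-0.00172+0.37(\gamma-0.3).$$

Both values exceed $\mathcal E_*$, because

$$\mathcal E_*\le\mathcal E_{\rm cop}(\tfrac{14}{13},0)<-0.00185+0.12(\gamma-0.3).$$

This proves (a) and (b). At $\gamma=1$, Eq. (9) also confirms that the two-diameter states of [2] are absolute minima.

For (c) we construct a noncoplanar texture on the regular tetrahedron, whose period lattice is hexagonal. Regard $2u$ as a plane vector ${\bf y}$, and put $\alpha_j={\bf k}_j\cdot{\bf y}$ for three unit vectors with $\sum{\bf k}_j=0$. Scale the triangle so that the periods of $\wp$ are the points where all $\alpha_j$ are multiples of $\pi$. The field

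$$\hat{\bf d}=\frac{(\sin\alpha_1,\ \sin\alpha_2,\ \sin\alpha_3)}{\sqrt S},\qquad S=\sum_j\sin^2\alpha_j,\tag{18}$$

is odd on the $u$-torus and singular only at the vortices. Near the four vortices it rotates about the four diagonals of a cube. From $\nabla^2S=6-4S$ one gets

$$|\nabla\hat{\bf d}|^2=\frac3{2S}+\frac14\nabla^2\ln S .$$

The sphere corresponds to two period cells of ${\bf y}$, each with a hole of radius $\eta=\Lambda^{-1/2}$. Over one cell, $\int\nabla^2\ln S=-4\pi$.

For the other term write $S=1+\sin^2\alpha_1-\cos\alpha_1\cos(2\alpha_2+\alpha_1)$ and $d^2y=(2/\sqrt3)\,d\alpha_1d\alpha_2$. Integration over $\alpha_2$, outside a thin strip $|\alpha_1|<b$, gives

$$\int\frac{d^2y}S=\frac{4\pi}{\sqrt3}\int_b^{\pi/2}\frac{d\alpha}{\sin\alpha\sqrt{3+\sin^2\alpha}}=\frac{4\pi}3\ln\frac{\sqrt3}b+o(1).$$

Inside the strip $S\approx\frac32y^2$, which adds $\frac{4\pi}3\ln(2b/\eta)$ for $\eta\ll b$. The total energy is $2\pi\ln(12\Lambda/e)$, so $D\ge e/3$ by (5).

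The real half-period is $\pi/\sqrt3$ here, and it is $\Gamma(1/3)^3/4\pi$ for $\wp'^2=4\wp^3-1$ [12]. Rescaling gives $A=3\sqrt3\cdot4^{-1/3}\,\Gamma(1/3)^6/16\pi^4=0.77634\ldots$ Together with (10), the regular tetrahedron therefore has

$$1.1671<D/A<1.1857,\tag{19}$$

whereas a coplanar texture gives $D/A=1$.

With $A=8/3$, the tetrahedron has

$$\mathcal E\le-(1-\gamma)\ln\tfrac{32}{27}-2\gamma\ln\big(\tfrac23\times1.1671\big).$$

At $\gamma=2/9$ the right side is below $-0.0206$, while

$$\mathcal E_*=\tfrac{25}9\ln\tfrac{25}{22}-\tfrac{14}9\ln\tfrac{14}{11}>-0.0201 .$$

At $\gamma=0$ the bound equals $\mathcal E_*$. The bound is linear in $\gamma$ and $\mathcal E_*$ is concave, so the tetrahedron is strictly lower for all $0<\gamma\le2/9$.

For $\gamma\ge1/5$, the rectangle (11) contains a fixed neighbourhood of the coplanar minimizer, and that minimizer is the only possible ground state in the rectangle. It is thus a local minimum, and any other ground state lies a finite distance away. This proves (c).

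For (d) we need the exact optimal texture on the tetrahedron. Put $w_j=e^{2\pi i(j-1)/3}$ and $G=\{|w|<\Lambda\}$, and let $\Gamma_j$ be the outward ray from $w_j$. Minimize the Dirichlet integral on $G$ over unit vectors ${\bf f}=(f_1,f_2,f_3)$ that equal

$$(0,1,1)/\sqrt2,\qquad(1,0,1)/\sqrt2,\qquad(1,1,0)/\sqrt2$$

on $\Gamma_1,\Gamma_2,\Gamma_3$ respectively. Taking absolute values, we may assume $f_j\ge0$. The minimizer is smooth up to the open rays [13]. It satisfies $-\nabla^2{\bf f}=V{\bf f}$ with $V=|\nabla{\bf f}|^2$, and the Neumann condition on $\partial G$. From now on $Q$ is formed with this $V$.

The function $s=\sum f_j\ge1$ is a positive solution. As in [14], it gives

$$Q(\varphi)=\int s^2|\nabla(\varphi/s)|^2\qquad\text{if }\varphi=0\text{ on the rays}.\tag{20}$$

The excess energy of a competitor ${\bf f}'$ is $\sum_j Q(f_j'-f_j)$. So the minimizer is unique and has the full symmetry of the triangle. Applying (20) to negative parts gives a maximum principle. In particular $f_1+f_2-f_3\ge0$, with its permutations, and $f_3\ge f_2$ in the upper half-disc $H$.

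On $\Gamma_1$ the normal derivative of ${\bf f}$ is orthogonal to $(0,1,1)$. Reflection symmetry then shows that $f_2$ and $f_3$ continue across $\Gamma_1$ as solutions, and that $f_1$ does so with a change of sign. Thus each $f_j$ is a solution twisted at $w_j$, and ${\bf f}$ lifts to a texture on the sphere with energy $4\int V$.

We next verify (7), with a remainder. Let $f$ be twisted at $w_1$, with its cut along $\Gamma_1$. Split it into parts $f^\pm$ that are even and odd under $w\to\bar w$. Then $f^+$ vanishes on $\Gamma_1$, and $f^-$ vanishes on the rest of the real axis. In $H$ use the solution

$$h=2f_3-f_1=(f_3-f_2)+(f_2+f_3-f_1)\ge0 .$$

On $\Gamma_1$ the nonnegative function $f_1+f_2-f_3$ vanishes, and $\partial_yf_2=-\partial_yf_3$, where $y={\rm Im}\,w$. Hence $\partial_yh\le0$ there, which makes the boundary term in the integration by parts nonnegative. We obtain

$$Q(f)\ge\int_Gf_1^2\,|\nabla(f^+/f_1)|^2+2\int_Hh^2\,|\nabla(f^-/h)|^2 .\tag{21}$$

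By (8), the symmetric texture is an absolute minimum at every cutoff. A threefold rotation about any of its vortices is compensated by a rotation of $\hat{\bf d}$ about one of the four cube diagonals.

In what follows, the positive constants $C_i$ do not depend on large $\Lambda$. The function $f_1$ and the two terms of $h$ are nonnegative and superharmonic off the rays, with fixed values on them. Comparison with harmonic measure bounds $f_1$ from below on compact sets avoiding $\Gamma_1$. It also bounds $h$ from below on compact subsets of the closed upper half-plane. These bounds are uniform in $\Lambda$.

Let $U$ be the disc $|w|<1/2$, let $J_k$ be the part of $\Gamma_k$ with $2\le|w|\le3$, and set

$$\|\varphi\|^2=\int_U(|\nabla \varphi|^2+\varphi^2)+\sum_k\int_{J_k}\varphi^2 .$$

Apply the Poincaré and trace inequalities to $f^+/f_1$, minus its local mean $a$, and to $f^-/h$, which vanishes on a segment. The terms containing $\nabla f_1$ or $\nabla h$ on $U$ are controlled by $\int V\varphi^2\le\int|\nabla\varphi|^2$, valid by (20) for $\varphi$ supported in $|w|<1$. Then (21) yields

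$$f=af_1+\chi,\qquad\|\chi\|^2\le C_1Q(f),\qquad\|f_1\|\le C_1 .\tag{22}$$

The same holds at the other two vertices.

Now deform the plane by $w\to w+\mu\bar w$ in $U$ and by $w\to w+\mu/4w$ outside $U$. The vertices move to $w_j+\mu\bar w_j/4$, and small complex $\mu$ gives every shape near the equilateral one. The map is conformal outside $U$. So the pulled-back Dirichlet integral acquires only a term $\int_U\nabla f\cdot M\nabla f$, where $M=M_1+O(|\mu|^2)$ and $M_1=O(|\mu|)$ is a constant traceless matrix.

The numbers $m_j=\int_U\nabla f_j\cdot M_1\nabla f_j$ sum to zero by the threefold symmetry. Add to $V$ a line weight $\delta V$ of density $-2m_k$ on each $J_k$. Its total mass is zero, and $\int\delta V f_j^2=m_j$. The form

$$P(f)=\int_U\nabla f\cdot M\nabla f-\int\delta V f^2$$

is therefore $O(|\mu|)$ in the norm $\|\cdot\|$, but $P(f_j)=O(|\mu|^2)$. By (22), for small $\mu$,

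$$Q(f)+P(f)\ge\frac{\|\chi\|^2}{2C_1}-C_2|\mu|^2a^2\ge-C_3|\mu|^2\int_Uf^2 .$$

The last step uses $a^2\le C_4(\int_Uf^2+\|\chi\|^2)$. Thus $V+\delta V$, lowered by $C_3|\mu|^2$ on $U$, satisfies (7) for the deformed triangle. Letting $\Lambda\to\infty$ in (5) and (8) gives

$$\ln D(\mu)\le\ln D(0)+C_5|\mu|^2 .\tag{23}$$

The sides of the triangle change at first order by amounts that sum to zero. After rescaling to perimeter 8, Eq. (23) keeps its form, while $\ln ABC$ falls by at least $C_6|\mu|^2$. For small $\gamma$ the tetrahedron is therefore the strict minimum of (3) in a fixed neighbourhood. Outside this neighbourhood $ABC$ is smaller by a fixed factor and $D\le4$, so the minimum is global for small $\gamma$.

Finally, the energy difference between any other shape and the tetrahedron is linear in $\gamma$ and positive at $\gamma=0$. The values of $\gamma$ for which the tetrahedron is a ground state thus form an interval $(0,\gamma_0]$, with uniqueness in its interior. Part (b) gives $\gamma_0<0.3$. This completes the proof.

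In ³He-A, Fermi-liquid theory gives a ratio $\gamma$ that falls from 1 at $T_c$ to $(1+F_1^a/3)/(1+F_1^s/3)$ at $T=0$ [15]. At high pressure the latter is about $0.1$. If the A phase and the radial $\hat{\bf l}$ texture persist to low temperature in the droplets proposed in [2], cooling should first buckle the square and then produce a discontinuous change of shape. A magnetic field strong enough to hold $\hat{\bf d}$ in a plane removes the discontinuity, and (4) then applies for all $\gamma<1/3$. The nexus has not been compared here with states in which $\hat{\bf l}$ is not radial.

Two numbers remain undetermined: the exact position of the jump between $2/9$ and $0.3$, and the value of $\gamma_0$. We expect that they coincide, so that the buckled square passes directly into the regular tetrahedron, but we have not proved this.

---

[1] J. M. Cornwall, Phys. Rev. D **58**, 105028 (1998).

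[2] G. E. Volovik, JETP Lett. **70**, 792 (1999); cond-mat/9911374.

[3] G. E. Volovik, Proc. Natl. Acad. Sci. USA **97**, 2431 (2000); cond-mat/9911486.

[4] S. Autti *et al.*, Phys. Rev. Lett. **117**, 255301 (2016); J. T. Mäkinen *et al.*, Nat. Commun. **10**, 237 (2019).

[5] S. Moroz, C. Hoyos and L. Radzihovsky, Phys. Rev. B **93**, 024521 (2016).

[6] T. C. Lubensky and J. Prost, J. Phys. II France **2**, 371 (1992).

[7] F. Bethuel, H. Brezis and F. Hélein, *Ginzburg–Landau Vortices* (Birkhäuser, 1994); A. Monteil, R. Rodiac and J. Van Schaftingen, arXiv:2006.14823.

[8] C. H. Taubes and Y. Wu, arXiv:2001.00227.

[9] B. Helffer, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof and M. P. Owen, Commun. Math. Phys. **202**, 629 (1999).

[10] A. Laptev and T. Weidl, Oper. Theory Adv. Appl. **108**, 299 (1999); A. A. Balinsky, Math. Res. Lett. **10**, 169 (2003).

[11] J. Dittrich and J. Kříž, J. Math. Phys. **43**, 3892 (2002); math-ph/0112018.

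[12] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions*, Sec. 18.13.

[13] C. B. Morrey, Ann. Math. **49**, 807 (1948); R. Schoen and K. Uhlenbeck, J. Differential Geom. **18**, 253 (1983).

[14] E. Sandier and I. Shafrir, Calc. Var. Partial Differential Equations **2**, 113 (1994).

[15] D. Vollhardt and P. Wölfle, *The Superfluid Phases of Helium 3* (Taylor & Francis, 1990); V. Vakaryuk and A. J. Leggett, Phys. Rev. Lett. **103**, 057003 (2009).
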